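\documentclass[preprint,12pt,reqno]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathds{1}}
\newcommand{\tp}{^{\top}}
\newcommand{\eps}{\varepsilon}
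\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Numbers of flat faces of joint numerical ranges of three hermitian $n\times n$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the two-dimensional faces of the joint numerical range $W$ of three hermitian
matrices of arbitrary order $n$. Without any genericity assumption, $W$ has at most
$\binom{n+1}{3}$ such faces, and at most $\binom n3$ of them are non-elliptic. Secondly,
the first bound is asymptotically sharp: every even number up to
$\binom{n+1}{3}-O(n^{7/3})$ is the number of elliptic faces for an open set of real
symmetric triples. Thirdly, we address the classification of three-dimensional spectrahedra
by their numbers of real and of semidefinite nodes, which is known for $n\leq5$. All but a
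fraction $O(n^{-2/3})$ of the pairs permitted by the known restrictions are shown to occur.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M_n$ be the algebra of complex $n\times n$ matrices. Three hermitian matrices
$A_1,A_2,A_3\in\M_n$ determine the \emph{joint numerical range}
\begin{equation}\label{eq:W}
W:=\big\{(\tr\varrho A_1,\tr\varrho A_2,\tr\varrho A_3)\tp\colon
\varrho\in\M_n,\ \varrho\geq0,\ \tr\varrho=1\big\},
\end{equation}
a compact convex subset of $\R^3$. For $n\geq3$, density matrices $\varrho$ of rank one
already yield all of $W$ \cite{AuYeungPoon}. In quantum physics, $W$ records the expectation
values of three observables, and a flat portion of its boundary signals a linear combination
of them with a degenerate ground state.

Generic hermitian triples have no flat portions \cite{Gutkin,SWZ}. The possible ones have
been studied one order at a time. For $n=3$ there are at most four elliptic faces
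\cite{ChienNakazato}, and Szyma\'nski, Weis and \.Zyczkowski \cite{SWZ} list all
configurations. For $n=4$, Pikul, Spitkovsky, Szyma\'nski, Weis and \.Zyczkowski
\cite{Pikul} find fifteen possibilities for the non-elliptic faces, of which there are at
most four. They also explain how the elliptic faces of a generic real symmetric triple
correspond to the nodes on the dual spectrahedron.

These nodes are a classical subject. For generic real symmetric matrices, the surface
$\det(u_0\id_n+u_1A_1+u_2A_2+u_3A_3)=0$ has
\[
N_n:=\binom{n+1}{3}
\]
complex nodes \cite{HarrisTu}. Its \emph{type} is the pair $(\rho,\sigma)$, where $\rho$
counts the real nodes and $\sigma$ counts those at which the matrix is semidefinite. Thus
$\sigma$ is the number of elliptic faces of $W$. The types for $n=4$ were determined by
Degtyarev and Itenberg \cite{DI}, with a second proof by Ottem, Ranestad, Sturmfels and
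Vinzant \cite{Ottem}. Brysiewicz, Kozhasov and Kummer \cite{BKK} settled $n=5$ by certified
numerical computation and formulated the problem for general $n$. They proved that
\begin{equation}\label{eq:admissible}
0\leq\sigma\leq\rho\leq N_n,\qquad \sigma\equiv0,\qquad\rho\equiv N_n\pmod 2,
\end{equation}
and that $\rho=0$ requires $n\equiv0,\pm1\pmod 8$. We call an integer pair satisfying
\eqref{eq:admissible} \emph{admissible}. Random triples explore only a small corner of this
triangle, as the mean of $\rho$ in the Gaussian orthogonal ensemble is $\binom n2$
\cite{BKL}.

The count of nodes says nothing about complex hermitian triples. Their faces disappear under
perturbation, so they cannot be counted by passing to a generic triple. Hels{\o}
\cite{Helso} bounds the number of corank-two points by ten for determinantal quartic
surfaces with isolated simple singularities. Fawzi and Safey El Din \cite{FawziSafey} bound
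the number of vertices of a spectrahedron of order $n$, in any dimension, by $2^{n^2}$.

This work treats all orders $n$ at once and has three results.
\begin{enumerate}
\item Every three-dimensional $W$ has at most $N_n$ two-dimensional faces, and at most
$\binom n3$ non-elliptic ones (Theorem~\ref{thm:upper}).
\item There is a constant $C$ such that every even number between $0$ and $N_n-Cn^{7/3}$ is
the number of elliptic faces for an open set of real symmetric triples
(Theorem~\ref{thm:types}~(a)).
\item Every admissible pair with $\min\{\sigma,\rho-\sigma,N_n-\rho\}\geq Cn^{7/3}$ is a type
(Theorem~\ref{thm:types}~(b)).
\end{enumerate}
So the restrictions \eqref{eq:admissible} are asymptotically the only ones. In particular,
almost all nodes of the surface can lie on its convex sheet. Table~\ref{tab:max} shows the
consequences for the maximal number of faces. Its exact value for $n\geq6$ is not determined
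here.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|l}
order & maximum & attained in\\\hline\hline
$3$ & $4$ & \cite{Ottem,SWZ}\\\hline
$4$ & $10$ & \cite{DI,Ottem}\\\hline
$5$ & $20$ & \cite{BKK}\\\hline
$n$ & $n^3/6-O(n^{7/3})$ & Section~\ref{sec:examples}\\\hline\hline
\end{tabular}
\caption{The maximal number of two-dimensional faces of $W$ over all hermitian triples.
Theorem~\ref{thm:upper} gives the upper bound in every row.}
\label{tab:max}
\end{table}

Section~\ref{sec:pencils} translates faces into points of a matrix pencil, and
Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:examples} constructs a
two-parameter family of pencils in which almost all nodes can be located.
Section~\ref{sec:collisions} describes how types change when nodes collide.
Section~\ref{sec:types} combines the two to obtain the second and third results.

\section{Faces, vertices and nodes}\label{sec:pencils}

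A \emph{pencil} of order $n$ is a linear map $L(u)=u_0A_0+u_1A_1+u_2A_2+u_3A_3$ with values
in $\M_n$. The pencil of the triple in \eqref{eq:W} has $A_0=\id_n$. As in \cite{Pikul}, the
\emph{rank} of a face of $W$ is the largest rank of a density matrix mapped into it.

\begin{definition}
Let $L$ be a hermitian pencil with $A_0=\id_n$. Let $[u]\in\R\P^3$ be such that $L(u)$ is
semidefinite, and put $K:=\ker L(u)$. The \emph{compression map} at $[u]$ sends $v\in\R^4$
to the restriction of the hermitian form $L(v)$ to $K$. It annihilates $u$. If it has rank
three, then $[u]$ is a \emph{vertex} of $L$. Its \emph{corank} is $\dim K$, which is at
least two.
\end{definition}

The next lemma is standard, see \cite{Weis,Pikul}.

\begin{lemma}\label{lem:faces}
Let $\dim(W)=3$. The two-dimensional faces of $W$ of rank $r$ correspond bijectively to the
vertices of $L$ of corank $r$. Those of rank two are elliptic discs.
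\end{lemma}
\begin{proof}
A two-dimensional face is the intersection of $W$ with a unique supporting plane. The affine
function with coefficient vector $u$ takes the value $\tr\varrho L(u)$ at the image of
$\varrho$. So it is nonnegative on $W$ if and only if $L(u)\geq0$. Its zero set $F$ in $W$ is
then the image of the density matrices with range in $K=\ker L(u)$. The affine functions
vanishing on $F$ form the kernel of the compression map. Hence $\dim(F)=2$ if and only if
this map has rank three. If $\dim K=2$, then $F$ is an affine image of a Euclidean ball.
\end{proof}

We turn to real matrices. Let $\cS$ be the vector space of real symmetric pencils of order
$n$, and let $\cP\subset\cS$ be the open convex set where $A_0$ is positive definite. The
congruence by $A_0^{-1/2}$ normalizes $A_0$ to $\id_n$ and does not affect the following
notions.

\begin{definition}
A \emph{node} of $L\in\cP$ is a point $[u]\in\C\P^3$ at which $K=\ker L(u)$ has dimension at
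least two. Here the compression map sends $v\in\C^4$ to the restriction of the bilinear form
$L(v)$ to $K$. The node is \emph{simple} if $\dim K=2$ and the compression map has rank
three. The pencil is \emph{transversal} if all its nodes are simple and the surface
$\det L=0$ has no other singular points. Its \emph{type} is $(\rho,\sigma)$, where $\rho$ is
the number of real nodes and $\sigma$ is the number of real nodes at which $L$ is
semidefinite.
\end{definition}

By Lemma~\ref{lem:faces}, the joint numerical range of a transversal pencil of order
$n\geq3$ has exactly $\sigma$ two-dimensional faces, all of them elliptic. We use the
following known facts, see \cite{HarrisTu}, \cite[Section~1]{Ottem} and
\cite[Section~2]{BKK}.

\begin{proposition}\label{pro:known}
Let $n\geq4$. All pencils in $\cP$ outside a proper algebraic subset are transversal. A
transversal pencil has exactly $N_n$ nodes and its type is admissible. Some transversal
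pencil has $\sigma=0$.
\end{proposition}

\begin{remark}[Local form]\label{rem:local}
Let $x$ be a node of $L_0\in\cP$ of corank two. After a constant congruence, which is real
if $x$ is real, we have $L_0(x)=0_2\oplus D_0$ with $D_0$ invertible. For $L$ near $L_0$ and
$y$ near $x$ in an affine chart, write
\[
L(y)=\begin{bmatrix}A&B\tp\\B&D\end{bmatrix},\qquad
V:=\begin{bmatrix}\id_2\\-D^{-1}B\end{bmatrix},\qquad S:=V\tp L(y)V .
\]
The nodes near $x$ are the zeros of the symmetric $2\times2$ matrix $S$. We have
\begin{equation}\label{eq:local}
L(y)V=\begin{bmatrix}S\\0\end{bmatrix},\qquad dS=V\tp\,d(L(y))\,V,
\end{equation}
where the differential refers to both $y$ and $L$. So $x$ is simple if and only if $d_yS$ is
invertible at $x$. By the implicit function theorem, a simple node persists under small
changes of the pencil, and it stays real or non-real. If $x$ is real, simple or not, then
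all real nodes near $x$ of pencils near $L_0$ have the signature of $D_0$.
\end{remark}

\section{An upper bound on the number of faces}\label{sec:upper}

The number $N_n$ is the dimension of the space of forms of degree $n-2$ in four variables.
We show that these forms separate the vertices. The first lemma needs neither symmetry nor
a reduced determinant. The complex in its proof is the tensor product of the presentations
given by $L$ and $L\tp$, which also underlies the resolution of Gulliksen and Neg{\aa}rd
\cite{GN}. The vanishing argument is of a kind familiar from the regularity of tensor
products \cite{EHU}.

\begin{lemma}\label{lem:separate}
Let $L$ be a complex pencil of order $n\geq2$ with $\det L\not\equiv0$, and let
$Z\subset\C\P^3$ be the set of points of corank at least two. Let $p\in Z$ have corank two,
and assume that the map $\C^4\to\Hom(\ker L(p),\coker L(p))$ induced by $L$ has rank three.
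Then there is a form of degree $n-2$ that vanishes on $Z\setminus\{p\}$ but not at $p$.
\end{lemma}
\begin{proof}
Let $\cO$ be the structure sheaf of $\C\P^3$ and $X$ the subscheme $\det L=0$. We use that
$H^1(\cO(k))=H^2(\cO(k))=0$ for all $k$, that $H^3(\cO(-3))=0$, and that the cohomology of a
coherent sheaf vanishes above the dimension of its support
\cite[Chapter~III]{Hartshorne}. Consider the complex
\[
\M_n\otimes\cO(-3)\xrightarrow{\ d_2\ }\big(\M_n\otimes\cO(-2)\big)^{2}
\xrightarrow{\ d_1\ }\M_n\otimes\cO(-1),
\]
where $d_2(Y)=(YL,-LY)$ and $d_1(Y_1,Y_2)=LY_1+Y_2L$. Put $\cG:=\coker d_1$.

The map $d_2$ is injective, and the complex is exact in the middle wherever $L$ is
invertible. So $\ker d_1$ is an extension of a sheaf supported on $X$ by
$\M_n\otimes\cO(-3)$, which gives $H^3(\ker d_1)=0$. The long exact sequences provide
injections
\[
H^1(\cG)\hookrightarrow H^2(\im d_1)\hookrightarrow H^3(\ker d_1).
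\]
Therefore $H^1(\cG)=0$.

Since $\tr\big(\adj(L)(LY_1+Y_2L)\big)=\det(L)\tr(Y_1+Y_2)$, the rule
$Y\mapsto\tr(\adj(L)Y)$ defines a map $\varphi\colon\cG\to\cO_X(n-2)$. Its image is
$I\cdot\cO_X(n-2)$, where $I$ is the ideal of the minors of order $n-1$. Near a point of
corank $c$, row and column operations over the local ring turn $L$ into $\id_{n-c}\oplus S$,
where $S$ vanishes at the point. If $c=1$, both sheaves become $\cO/(S)$ and $\varphi$ is an
isomorphism. At $p$, the ideal $I$ is generated by the four entries of $S$. Their
differentials span the cotangent space by assumption, so $I$ is the maximal ideal. In
particular, $p$ is isolated in $Z$.

Let $\cG_0$ be the part of $\ker\varphi$ supported at $p$, and put $\cG':=\cG/\cG_0$. Then
$H^1(\cG')=0$, because $H^1(\cG)=H^2(\cG_0)=0$. Near $p$, the map $\varphi$ identifies $\cG'$
with the sections of $\cO_X(n-2)$ that vanish at $p$. Gluing $\cG'$ on the complement of $p$
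to $\cO_X(n-2)$ near $p$, we obtain a sheaf $\cG^+$ and an exact sequence
\[
0\to\cG'\to\cG^+\to\C_p\to0 .
\]
The map $\varphi$ extends to $\cG^+$. As $H^1(\cG')=0$, some global section of $\cG^+$ has
nonzero image in $\C_p$. Its image under $\varphi$ is a section of $\cO_X(n-2)$ that is
nonzero at $p$ and lies in $I\cdot\cO_X(n-2)$ elsewhere. This section lifts to a form of
degree $n-2$, since $H^1(\cO(-2))=0$.
\end{proof}

Vertices of higher corank may lie on curves or surfaces contained in $Z$. We handle them by
lowering the order of the pencil.

\begin{lemma}\label{lem:hyperplane}
Let $\mathcal V$ be a real three-dimensional space of hermitian forms on $\C^r$, $r\geq3$.
For almost every complex hyperplane $H\subset\C^r$, restriction to $H$ is injective on
$\mathcal V$.
\end{lemma}
\begin{proof}
Let a nonzero hermitian form vanish on $H$. Then $H$ contains its kernel, as otherwise the
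form would vanish on the sum of $H$ and the kernel, which is $\C^r$. Modulo the kernel, $H$
is an isotropic hyperplane of a nondegenerate form. So the form has rank one, and $H$ is
unique, or it has rank two, and $H$ belongs to a circle of hyperplanes. The nonzero forms in
$\mathcal V$ depend on two parameters up to scale. Hence the unsuitable hyperplanes form a
semialgebraic set of dimension at most $3<2(r-1)$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $A_1,A_2,A_3\in\M_n$ be hermitian, let $\dim(W)=3$, and let $2\leq r\leq n$. Then $W$ has
at most $\binom{n-r+3}{3}$ two-dimensional faces of rank at least $r$. In particular, $W$
has at most $\binom{n+1}{3}$ two-dimensional faces, and at most $\binom n3$ of them are not
elliptic discs.
\end{theorem}
\begin{proof}
We prove the following claim for all hermitian pencils with $A_0=\id_n$, by induction on
$n$. If $\Sigma$ is a finite set of vertices of corank at least $r$, then for each
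$p\in\Sigma$ some form of degree $n-r$ vanishes on $\Sigma\setminus\{p\}$ but not at $p$.
These forms are linearly independent, so $|\Sigma|\leq\binom{n-r+3}{3}$, and
Lemma~\ref{lem:faces} yields the theorem.

Let $r\geq3$. By Lemma~\ref{lem:hyperplane}, there is a hyperplane $H\subset\C^n$ with the
following property for every $[u]\in\Sigma$. The space $H\cap\ker L(u)$ is a hyperplane of
$\ker L(u)$, and the forms $L(v)$ restricted to it still span three dimensions. Since $L(u)$
is semidefinite, its restriction to $H$ is semidefinite with kernel $H\cap\ker L(u)$. So
$\Sigma$ consists of vertices of corank at least $r-1$ of a pencil of order $n-1$. The
induction hypothesis provides forms of degree $(n-1)-(r-1)=n-r$.

Let $r=2$. If $p\in\Sigma$ has corank two, then Lemma~\ref{lem:separate} applies, because
hermitian matrices that are independent over $\R$ are independent over $\C$. It gives the
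required form $f_p$, and this settles the initial case $n=2$. If $p$ has larger corank, then
the case $r=3$ gives a form of degree $n-3$ that is nonzero at $p$ and vanishes at the other
points of $\Sigma$ of corank at least three. Multiply it by a linear form that is nonzero at
$p$. Then subtract suitable multiples of the forms $f_{p'}$, where $p'$ runs through the
points of corank two in $\Sigma$.
\end{proof}

For $n=4$, the bound $\binom n3=4$ is the one found in \cite{Pikul}, attained by the
tetrahedron.

\section{Examples with many faces}\label{sec:examples}

We start from the intersection of $m$ solid cylinders circumscribed about the unit ball.
Two of them meet along edges that leave the sphere at two points, in four directions each.
We couple the cylinders in a chain, using functions that vanish on surfaces just outside the
sphere. A node appears where the edge of the cylinders $i<j$ crosses the surface of a link
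between $i$ and $j$. This accounts for about $8\cdot m^3/6$ nodes. The difficulty is to
realize these quadratic couplings by a linear pencil of order only $2m$. We achieve it for
cylinders whose axes lie in a common plane, so we arrange the cylinders in groups.

Fix integers $q,s\geq2$, put $m:=qs$, and let $n\geq2m+4$. Divide the indices $1,\dots,m$
into $q$ consecutive groups of size $s$, and let $g(i)$ be the group of $i$. We work in the
chart $u=(1,x)$, where a pencil is a matrix of affine functions of $x$.

Choose pairwise non-parallel unit vectors $e_1,\dots,e_q\in\R^3$. Choose unit vectors
$\nu_i\perp e_{g(i)}$ such that any three of them are linearly independent unless all three
belong to one group. A generic choice will do, since none of the relevant determinants
vanishes identically on the product of circles. Put
\begin{gather*}
R:=1-\langle x,x\rangle,\qquad
\ell_i:=\langle\nu_i,x\rangle,\qquad
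\ell_i':=\langle e_{g(i)}\times\nu_i,x\rangle,\\
t_g:=1-\langle e_g,x\rangle,\qquad z_g:=1+\langle e_g,x\rangle,\qquad
r_g:=\langle x,x\rangle-\langle e_g,x\rangle^2,
\end{gather*}
where the scalar product is extended bilinearly to $\C^3$. For $g=g(i)$ we have
\begin{equation}\label{eq:identities}
t_gz_g-r_g=R,\qquad t_gz_g-(\ell_i')^2=R+\ell_i^2 .
\end{equation}

If $i<j$ lie in different groups, we call the two points $p$ with $R=\ell_i=\ell_j=0$ the
\emph{crossing points} of $(i,j)$. There $\ell_h(p)\neq0$ for all $h\neq i,j$. So different
pairs have different crossing points. Moreover $p\neq e_g$ for every $g$, because all
$s\geq2$ forms $\ell_h$ of the group $g$ vanish at $e_g$. Fix $\kappa>1$ with
\[
\kappa^{-1}<t_g(p)<\kappa
\]
for all groups $g$ and all crossing points $p$, and put $\gamma_k:=\kappa^{7k}$.

\begin{lemma}\label{lem:factor}
For each group $g$ there is an $s\times s$ matrix $X_g(\eta)$ of real linear forms in $x$,
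analytic in $\eta$ near $0$, such that $X_g(0)=\diag(\ell_i')_{g(i)=g}$ and
\[
(X_g\tp X_g)_{ij}=\begin{cases}\eta\,r_g&\text{if }|i-j|=1,\\0&\text{if }|i-j|>1.\end{cases}
\]
\end{lemma}
\begin{proof}
The forms $\ell_i'$ of the group lie in the two-dimensional space $E_g$ of linear forms that
vanish at $e_g$, and any two of them are a basis of it. The form $r_g$ is a quadratic form
in $E_g$. On the matrices with entries in $E_g$, consider the map
$X\mapsto\big((X\tp X)_{ij}\big)_{i<j}$, whose values are tuples of such quadratic forms. It
vanishes at $\diag(\ell_i')$, and its differential there is
\[
\dot X\mapsto(\ell_i'\dot X_{ij}+\ell_j'\dot X_{ji})_{i<j}.
\]
This is surjective, so the implicit function theorem applies.
\end{proof}

Let $\eps>0$ be small and let $a,b\in[0,\gamma_m]$. Put $T:=\diag(t_{g(i)})_{i=1}^m$ and
$X:=\bigoplus_gX_g(\eps^3)$. Let $J$ be the symmetric tridiagonal $m\times m$ matrix with
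\[
J_{ii}:=z_{g(i)}+\eps^2a,\qquad
J_{k,k+1}:=\begin{cases}
\eps^3(z_g+\eps^2\gamma_kt_g)&\text{if }g(k)=g(k+1)=g,\\
\eps^3&\text{otherwise.}\end{cases}
\]
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be anticommuting real symmetric $4\times4$ matrices with
square $\id_4$, for example $\sigma_x\otimes\id_2$, $\sigma_z\otimes\id_2$ and
$\sigma_y\otimes\sigma_y$ in terms of Pauli matrices. Define
\begin{equation}\label{eq:pencil}
L_{a,b}:=\begin{bmatrix}T&X\\X\tp&J\end{bmatrix}\oplus B\oplus\id_{n-2m-4},\qquad
B:=\Big(1+\frac{\eps^2b}{2}\Big)\id_4+\sum_{i=1}^3x_i\Gamma_i .
\end{equation}
This pencil depends affinely on $(a,b)$. For small $\eps$ it is positive definite at $x=0$,
so $L_{a,b}\in\cP$. The parameter $a$ will decide which nodes are real. The block $B$
describes a ball, and $b$ will decide which real nodes are cut off by it.

For $1\leq k<m$, let $w_k:=0$ if $k$ is the last index of a group. Otherwise let $w_k$ be
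eight times the number of pairs $i\leq k<j$ with $g(i)\neq g(j)$. Then $w_k\leq2m^2$. A pair
$(i,j)$ is counted for $(j-i)-(g(j)-g(i))$ values of $k$. Summation over all pairs gives
\begin{equation}\label{eq:count}
N':=\sum_kw_k=8s^2(s-1)\binom{q+1}{3}
=\frac{(2m)^3}{6}\Big(1-\frac1s\Big)\Big(1-\frac1{q^2}\Big).
\end{equation}

\begin{proposition}\label{pro:nodes}
There is $\eps>0$ such that the following holds for all $(a,b)\in[0,\gamma_m]^2$. To every
$k$, with at most two exceptions, one can assign $w_k$ simple nodes of $L_{a,b}$, all of
them distinct, which are
\begin{enumerate}[\ (a)]
\item non-real if $\gamma_k<a$,
\item real and semidefinite if $a<\gamma_k<b$,
\item real and indefinite if $\gamma_k>\max\{a,b\}$.
\end{enumerate}
The values $\gamma_k=a$ and $\gamma_k=b$ are among the exceptions.
\end{proposition}
\begin{proof}
By compactness, it suffices to fix $(a_*,b_*)$ and to prove the assertion for all $(\eps,a,b)$
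near $(0,a_*,b_*)$ with $\eps>0$. The exceptions are the indices $k$ with
\[
\gamma_k\in[\kappa^{-3}a_*,\kappa^3a_*]\cup[\kappa^{-3}b_*,\kappa^3b_*].
\]
There are at most two. Fix another index $k$ with $g(k)=g(k+1)=:g$, a pair $i\leq k<j$ with
$g(i)\neq g(j)$, and one of the two crossing points $p$ of this pair. We find four nodes
near $p$.

\emph{A tridiagonal Schur complement.} Near $p$, the matrix $T$ is invertible, and it is
positive definite at real points. The first block of \eqref{eq:pencil} is congruent to
$T\oplus M$, where $M:=J-X\tp T^{-1}X$. By Lemma~\ref{lem:factor} and \eqref{eq:identities},
the matrix $M$ is exactly tridiagonal, with
\begin{equation}\label{eq:M}
M_{hh}=\frac{R+\ell_h^2}{t_{g(h)}}+\eps^2a+O(\eps^3),\qquad
M_{h,h+1}=\eps^3\,\frac{R+\eps^2\gamma_ht_{g(h)}^2}{t_{g(h)}} .
\end{equation}
The second formula holds if $g(h)=g(h+1)$, and $M_{h,h+1}=\eps^3$ otherwise. Let $M_-$ and
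$M_+$ be the principal submatrices with the indices $1,\dots,k$ and $k+1,\dots,m$. We solve
\begin{equation}\label{eq:system}
M_{k,k+1}=\det M_-=\det M_+=0 .
\end{equation}

\emph{Rescaling.} The vectors $\nu_i,\nu_j,p$ are independent, so $(\ell_i,\ell_j,R)$ are
analytic coordinates centered at $p$. Substitute
\[
\ell_i=\eps\xi,\qquad\ell_j=\eps\zeta,\qquad R=\eps^2\chi .
\]
As $\eps\to0$, the entry $M_{hh}$ tends to $\ell_h(p)^2/t_{g(h)}(p)>0$ for $h\neq i,j$. The
entries $M_{ii}$ and $M_{jj}$ are divisible by $\eps^2$, and the off-diagonal entries are
divisible by $\eps^3$. Divide the three functions in \eqref{eq:system} by $\eps^5$, $\eps^2$
and $\eps^2$. The resulting system is analytic in $(\xi,\zeta,\chi,\eps,a)$. At $\eps=0$ and
$a=a_*$ it reads, up to nonzero constant factors,
\[
\chi+\gamma_kt_g(p)^2=0,\quad
\chi+\xi^2+a_*t_{g(i)}(p)=0,\quad
\chi+\zeta^2+a_*t_{g(j)}(p)=0 .
\]
Thus $\xi^2=\gamma_kt_g(p)^2-a_*t_{g(i)}(p)$, and likewise for $\zeta^2$. Both values are
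positive if $\gamma_k>\kappa^3a_*$, and both are negative if $\gamma_k<\kappa^{-3}a_*$. So
there are four solutions, and the Jacobian $\pm4\xi\zeta$ is nonzero at each. The implicit
function theorem continues them to four solutions of \eqref{eq:system}, at which the three
functions have independent differentials. These solutions are real if $\gamma_k>a$ and
non-real if $\gamma_k<a$.

\emph{The solutions are simple nodes.} For $h\neq k$, the numbers $\gamma_ht_{g(h)}(p)^2$
and $\gamma_kt_g(p)^2$ differ, because $\kappa^7>\kappa^4$. By \eqref{eq:M}, all entries
$M_{h,h+1}$ with $h\neq k$ are therefore nonzero at our solutions. There
$M=M_-\oplus M_+$, and each summand is a singular tridiagonal matrix with no zero next to
the diagonal. The three-term recurrence shows that the kernel of $M_\pm$ is spanned by one
vector $v_\pm$, whose first and last entries are nonzero. The differential of $M$,
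restricted to $\ker M$, has the entries
\[
v_-\tp\,dM_-\,v_-,\qquad v_+\tp\,dM_+\,v_+,\qquad (v_-)_k(v_+)_{k+1}\,dM_{k,k+1}.
\]
The adjugate of $M_\pm$ is a nonzero multiple of $v_\pm v_\pm\tp$. So these entries are
nonzero multiples of $d\det M_-$, $d\det M_+$ and $dM_{k,k+1}$, and hence independent.
Furthermore $\det B=\beta^2$, where
\begin{equation}\label{eq:beta}
\beta:=(1+\eps^2b/2)^2-\langle x,x\rangle=\eps^2\big(\chi+b+O(\eps^2)\big).
\end{equation}
At our solutions, $\chi+b$ tends to $b_*-\gamma_kt_g(p)^2$. This limit is positive if
$\gamma_k<\kappa^{-3}b_*$ and negative if $\gamma_k>\kappa^3b_*$. So $B$ is invertible, and
the solutions are simple nodes of $L_{a,b}$.

\emph{Signatures.} Consider a real solution. Deleting the index $i$ from $M_-$ leaves a
positive definite matrix, and $M_-$ is singular. Hence $M_-\geq0$, and similarly
$M_+\geq0$. The block $B$ is positive definite if $\beta>0$ and indefinite if $\beta<0$. By
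\eqref{eq:beta}, the node is semidefinite if $\gamma_k<b$ and indefinite if $\gamma_k>b$.

Finally, nodes that belong to different crossing points are distinct. Those that belong to
the same crossing point and to different $k$ have different limits of $\chi$.
\end{proof}

Fix $\eps$ as in Proposition~\ref{pro:nodes}, and put
\[
\hat\rho(a):=\sum_{\gamma_k>a}w_k,\qquad
\hat\sigma(a,b):=\sum_{a<\gamma_k<b}w_k,\qquad
E:=N_n-N'+4m^2 .
\]

\begin{corollary}\label{cor:approx}
Every $L_{a,b}$ has a neighborhood in $\cP$ in which the type of each transversal pencil
satisfies $|\rho-\hat\rho(a)|\leq E$ and $|\sigma-\hat\sigma(a,b)|\leq E$. For large $n$,
the integers $q$ and $s$ can be chosen such that $E=O(n^{7/3})$.
\end{corollary}
\begin{proof}
The nodes of Proposition~\ref{pro:nodes} persist by Remark~\ref{rem:local}, and the
exceptional indices account for at most $4m^2$ of the sum $N'$. So a nearby pencil has at
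least $\hat\rho(a)-4m^2$ real nodes and at least $N'-\hat\rho(a)-4m^2$ non-real ones. A
transversal pencil has $N_n$ nodes in total, which proves the first estimate. The second
follows in the same way.

Take $q:=\lfloor n^{1/3}\rfloor$ and $s:=\lfloor(n-4)/(2q)\rfloor$. Then $2m=n-O(n^{1/3})$,
and $1/s$ and $1/q^2$ are both $O(n^{-2/3})$. Now \eqref{eq:count} gives
$N_n-N'=O(n^{7/3})$.
\end{proof}

\section{Collisions of nodes}\label{sec:collisions}

To pass from approximate to exact types, we show that few real nodes collide at a time in a
generic two-parameter family. Let $n\geq4$. Codimensions refer to semialgebraic subsets of
$\cS$, for which see \cite{BCR}.

Let $\cB_0\subset\cP$ be the set of pencils with one of the following properties.
\begin{enumerate}[\ (i)]
\item Some real node has corank at least three.
\item At some real node of corank two, the compression map has rank at most one.
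\item Two independent vectors $u,u'\in\R^4$ satisfy $L(u)K=L(u')K=0$ for a two-dimensional
subspace $K\subset\R^n$.
\end{enumerate}
At a fixed point, (i) imposes $6$ conditions and (ii) imposes $3+4$ conditions, while the
point has three parameters. For a fixed line and a fixed $K$, property (iii) imposes
$2(2n-1)$ conditions, while the line and $K$ have $4+2(n-2)$ parameters. So $\cB_0$ has
codimension at least three.

Let $x$ be a real node of $L_0\in\cP\setminus\cB_0$ that is not simple. In the notation of
Remark~\ref{rem:local}, the differential $d_yS$ has rank two at $x$. Choose real linear
coordinates $S_1,S_2,S_3$ on the symmetric $2\times2$ matrices such that $d_yS_3=0$ at $x$.
Choose a real affine function $\tau$ with $\tau(x)=0$ that completes $S_1,S_2$ to local
coordinates. For $L$ near $L_0$, the equations $S_1=S_2=0$ define a smooth curve
$y(\tau;L)$. The nodes near $x$ are the zeros of the analytic function
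\[
f(\tau;L):=S_3\big(y(\tau;L);L\big).
\]
The \emph{multiplicity} $\mu\in\{2,3,\dots,\infty\}$ of $x$ is the order of $f(\,\cdot\,;L_0)$
at $0$. It is the length of the local ring modulo the minors of order $n-1$, so it does not
depend on our choices. Simple nodes have multiplicity one. For $d=2,3$, let $\cB_d$ be the
union of $\cB_0$ and the set of pencils with
\[
\sum_{\text{real nodes}}(\mu-1)\geq d .
\]

\begin{lemma}\label{lem:codim}
For $d=2,3$, the set $\cB_d$ is semialgebraic of codimension at least $d$.
\end{lemma}
\begin{proof}
First we compute the derivative $\dot f$ of $f$ at $L_0$ in a direction $\dot L\in\cS$.
Along the curve $y(\tau):=y(\tau;L_0)$, write
$d_yS_3=\lambda_1d_yS_1+\lambda_2d_yS_2+\lambda_3d\tau$, where all $\lambda_i$ vanish at
$\tau=0$. Differentiating the equations $S_1=S_2=0$ at fixed $\tau$ gives
$\dot f=\dot S_3-\lambda_1\dot S_1-\lambda_2\dot S_2$. Here
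$\dot S=V\tp\dot L(y(\tau))V$ by \eqref{eq:local}. Hence
\begin{equation}\label{eq:variation}
\dot f(\tau)=\tr\big(\omega(\tau)\dot L(y(\tau))\big),\qquad\omega:=V\Omega V\tp,
\end{equation}
where $\Omega(\tau)$ is the symmetric $2\times2$ matrix that represents
$S_3-\lambda_1S_1-\lambda_2S_2$. The matrix $\Omega(0)\neq0$ is orthogonal to the image of
the compression map, which contains the positive definite compression of $A_0$. So
$\Omega(0)$ is indefinite and $\omega(0)$ has rank two. By \eqref{eq:local} we also have
\begin{equation}\label{eq:kernel}
L_0(y(\tau))\,\omega(\tau)=O(\tau^\mu).
\end{equation}

Fix positive integers $d_1,\dots,d_l$ with sum $d$. Consider the tuples $(L,x_1,\dots,x_l)$,
where $L\notin\cB_0$ and the $x_i$ are distinct real nodes of multiplicities greater than
$d_i$. They form a semialgebraic set, since a lower bound on a length is a rank condition on
finitely many Taylor coefficients of the minors. The projections of these finitely many sets
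to $\cS$ make up $\cB_d\setminus\cB_0$. Divide each set into finitely many smooth
semialgebraic manifolds. By Sard's theorem, it suffices to show that the projection of each
manifold has rank at most $\dim\cS-d$ everywhere.

Consider a tangent vector at $(L_0,x_1,\dots,x_l)$ with first component $\dot L$. Along the
manifold, $\partial_\tau^jf_i$ vanishes at the $i$-th node for $j\leq d_i$. We differentiate
these identities for $j<d_i$. The motion of the node contributes a multiple of
$\partial_\tau^{j+1}f_i=0$, so we obtain $\dot f_i(\tau)=O(\tau^{d_i})$. Thus $\dot L$ lies in
the kernel of
\[
\Psi\colon\cS\to\cA:=\bigoplus_{i=1}^l\R[\tau]/(\tau^{d_i}),\qquad
\dot L\mapsto(\dot f_i)_{i=1}^l .
\]
The algebra $\cA$ has dimension $d$, and it remains to show that $\Psi$ is surjective.

Combine the curves $y_i$ to a vector $y\in\cA^4$ and the $\omega_i$ to a matrix $\omega$
over $\cA$. Let $U\subset\cA$ be the real span of the entries of $y$, and $U'$ that of the
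entries of $\omega$. By \eqref{eq:variation}, the image of $\Psi$ is the span of $UU'$. Both
$U$ and $U'$ contain a unit. Dividing $y$ and $\omega$ by these units, we may assume
$1\in U\cap U'$. The space $U$ generates the algebra $\cA$, because the points are distinct
and the curves are immersed. If $U=\cA$, we are done.

Otherwise $d=3$, the space $U$ has a basis $1,\theta$, and $1,\theta,\theta^2$ is a basis of
$\cA$. If $U'$ contains a non-constant element $\alpha$, then $\alpha$ or $\theta\alpha$ lies
outside $U$, and $\Psi$ is surjective. If $U'=\R$, then $\omega$ is a constant real matrix of
rank two, and $y=u+\theta u'$ with independent $u,u'\in\R^4$. Then \eqref{eq:kernel} gives
$L_0(u)\omega=L_0(u')\omega=0$. This is property (iii), contrary to $L_0\notin\cB_0$.
\end{proof}

We say that a pair \emph{occurs} in a subset of $\cP$ if it is the type of a transversal
pencil in that subset.

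\begin{proposition}\label{pro:steps}
\begin{enumerate}[\ (a)]
\item Any two types occurring in an open convex subset of $\cP$ are joined by a chain of
types occurring in that subset, with steps $\pm(2,0)$ and $\pm(2,2)$.
\item Every $L_0\in\cP\setminus\cB_3$ is the center of a ball in $\cP$ with the following
property. If an admissible pair lies in the convex hull of the types occurring in the ball,
then it occurs in the ball.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L_0\notin\cB_3$. Its real nodes have multiplicity at most three, so they are isolated
and finite in number. Every real node of a nearby pencil is close to one of them. For a
nearby transversal pencil, a node of multiplicity $\mu$ splits into $\mu$ simple nodes, by
Rouch\'e's theorem applied to $f$. The number of real ones is congruent to $\mu$ modulo two,
and they inherit the signature by Remark~\ref{rem:local}. So the types occurring in a small
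ball about $L_0$ lie in a set
\begin{equation}\label{eq:cell}
v+\{0,\delta_1\}+\{0,\delta_2\},\qquad\delta_1,\delta_2\in\{(0,0),(2,0),(2,2)\}.
\end{equation}
If $L_0\notin\cB_2$, then we can take $\delta_2=0$.

(a) A transversal pencil lies outside the closure of $\cB_2$, because all pencils near it
have only simple nodes. By Lemma~\ref{lem:codim}, two transversal pencils in an open convex
set are joined within that set by a path that avoids $\cB_2$. Cover the path by a finite
chain of balls as above. The overlap of two consecutive balls contains a transversal pencil,
and the assertion follows.

(b) The types and the admissible pairs lie in the coset $v+2\Z^2$, and $(2,0),(2,2)$ is a
basis of $2\Z^2$. Unless $\delta_1=\delta_2\neq0$, the set \eqref{eq:cell} is the vertex set
of a fundamental parallelogram, of one of its sides, or of a point. Then the convex hull of
a subset of it contains no further point of the coset. If $\delta_1=\delta_2\neq0$, the only
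further possibility is $v+\delta_1$, in the case that $v$ and $v+2\delta_1$ both occur. Then
$v+\delta_1$ occurs by (a).
\end{proof}

\section{Numbers of elliptic faces and types}\label{sec:types}

We can now prove the existence results announced in the introduction.

\begin{theorem}\label{thm:types}
There is a constant $C$ such that the following holds for all $n\geq4$.
\begin{enumerate}[\ (a)]
\item Let $\sigma_0$ be even and $0\leq\sigma_0\leq N_n-Cn^{7/3}$. There is a nonempty open
set of triples of real symmetric $n\times n$ matrices whose joint numerical range has
exactly $\sigma_0$ two-dimensional faces, all of them elliptic discs.
\item Every admissible pair $(\rho_0,\sigma_0)$ with
\[
\min\{\sigma_0,\ \rho_0-\sigma_0,\ N_n-\rho_0\}\geq Cn^{7/3}
\]
is the type of a transversal pencil of order $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use the family of Section~\ref{sec:examples} with $E=O(n^{7/3})$. Choose $C$ such that
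$Cn^{7/3}>3E$, and so large that the theorem is void for the finitely many $n$ for which the
family is not defined. Note that $N'\geq N_n-E$ and $w_k\leq E$.

(a) By Corollary~\ref{cor:approx}, the transversal pencils near $L_{0,\gamma_m}$ have
$\sigma\geq N'-E\geq\sigma_0$. By Proposition~\ref{pro:known}, some transversal pencil has
$\sigma=0$. Proposition~\ref{pro:steps}~(a), applied to $\cP$, gives one with
$\sigma=\sigma_0$. We normalize $A_0=\id_n$. Then Remark~\ref{rem:local} and
Lemma~\ref{lem:faces} show that all nearby triples have exactly $\sigma_0$ two-dimensional
faces, all of rank two.

(b) The function $\hat\rho$ decreases from $\hat\rho(0)=N'>\rho_0+E$ to
$\hat\rho(\gamma_m)=0$, with jumps of size at most $E$. So there is $a_1\in(0,\gamma_m]$ with
\[
\rho_0-2E\leq\hat\rho(a_1)<\rho_0-E .
\]
Consider the rectangle of pencils $L_{a,b}$ with $(a,b)\in[0,a_1]\times[0,\gamma_m]$. By
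Corollary~\ref{cor:approx}, the transversal pencils in open neighborhoods of its four sides
satisfy
\begin{equation}\label{eq:sides}
\begin{aligned}
a=0:&\quad\rho\geq N'-E>\rho_0,\\
a=a_1:&\quad\rho\leq\hat\rho(a_1)+E<\rho_0,\\
b=0:&\quad\sigma\leq E<\sigma_0,\\
b=\gamma_m:&\quad\sigma\geq\hat\rho(a_1)-E\geq\rho_0-3E>\sigma_0 .
\end{aligned}
\end{equation}
The rectangle is semialgebraic of dimension two, and $\cB_3$ has codimension at least three.
So a small generic translate of the rectangle lies in $\cP\setminus\cB_3$, and its sides
still lie in these neighborhoods.

By compactness there is a radius $r>0$ with two properties. Every ball of radius $r$ centered
on the translated rectangle lies in a ball as in Proposition~\ref{pro:steps}~(b). If its
center is on a side, then it also lies in the neighborhood of that side. Let $\Phi(a,b)$ be
the average of the type over the ball of radius $r$ about the translate of $L_{a,b}$. The
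type is a bounded measurable function defined almost everywhere, so $\Phi$ is a continuous
map to $\R^2$. Its components satisfy the strict inequalities \eqref{eq:sides} on the four
sides. By the Poincar\'e--Miranda theorem \cite{Kulpa}, $\Phi$ takes the value
$(\rho_0,\sigma_0)$. This pair therefore lies in the convex hull of the types occurring in
one of the balls, and Proposition~\ref{pro:steps}~(b) shows that it occurs.
\end{proof}

\begin{corollary}
The maximal number of two-dimensional faces of the joint numerical range of three hermitian
$n\times n$ matrices lies between $N_n-O(n^{7/3})$ and $N_n$. The proportion of admissible
pairs that are types of transversal pencils is $1-O(n^{-2/3})$.
\end{corollary}
\begin{proof}
The first assertion combines Theorem~\ref{thm:upper} and Theorem~\ref{thm:types}~(a). There
are asymptotically $N_n^2/8$ admissible pairs, and Theorem~\ref{thm:types}~(b) covers all
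but $O(N_nn^{7/3})$ of them.
\end{proof}

\begin{remark}[What remains open]
The error term has two sources, visible in \eqref{eq:count}. Links between different groups
contribute no nodes to our count, which gives the factor $1-1/s$. Pairs of cylinders within
one group contribute none either, which gives the factor $1-1/q^2$. We do not know whether
the exponent $7/3$ can be lowered. By \eqref{eq:admissible}, a transversal pencil cannot
have $\sigma=N_n$ if $n\equiv2\pmod4$. Whether $\sigma=2\lfloor N_n/2\rfloor$ occurs for every
$n\geq6$ remains open.
\end{remark}

\end{document}
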